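\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Ballisticity of self-repelling walks:\\ the exact thresholds for power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random walk with bounded steps, weighted by
$\exp(\alpha\sum_{i<j}|x_j-x_i|^\gamma/(j-i)^\xi)$ with $\gamma\ge2$. For simple random
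walk in any dimension, we prove that the walk is ballistic for all $\alpha>0$ if
$\xi\le\gamma+1$, passes from diffusive to ballistic as $\alpha$ grows if
$\gamma+1<\xi\le\gamma+2$, and is always diffusive if $\xi>\gamma+2$. For even $\gamma$,
the same holds for all the product walks considered by Schmidt and Sellke. This determines
the threshold for superdiffusivity in their model, and shows that the predicted value
$3+\gamma/2$ is correct only for $\gamma=2$.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The aim of this paper is to determine how slowly a self-repulsion must decay in time in
order to change the scaling of a random walk.

Let $x_k=\phi_1+\dots+\phi_k$, where the steps $\phi_k\in\R^d$ are independent with a
common symmetric law $\eta$ of bounded support. Given a coupling constant $\alpha>0$ and
two exponents $\gamma$ and $\xi$, the {\em self-repelling walk} of length $T$ has law
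\begin{equation}\label{eq:model}
\mu_T(d\phi)\ \propto\ \exp\Big(\alpha\sum_{0\le i<j\le T}\frac{|x_j-x_i|^\gamma}{(j-i)^\xi}\Big)
\prod_{k=1}^T\eta(d\phi_k),
\end{equation}
where $|\cdot|$ is the Euclidean norm. The walk is called {\em diffusive} if $\E|x_T|^2$ is
of order $T$, and {\em ballistic} if it is of order $T^2$.

For $\gamma=2$ and steps $\pm1$, this is an Ising chain whose couplings at distance $r$ are
of order $r^{2-\xi}$. The classical results on such chains \cite{Rue68,Dys69,FS82} point to
the threshold $\xi=4$. Procacci, Sanchis and Scoppola \cite{PSS08} used this correspondence
to prove a transition from diffusive to ballistic behavior for the planar simple random
walk, when $\gamma=2$ and $\xi$ lies between $3$ and $4$.

For other values of $\gamma$, the steps no longer interact in pairs. Schmidt and Sellke
\cite{SS26} recently studied this case for even $\gamma$ and for {\em product walks}, whose
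coordinates are independent and identically distributed before weighting. Using correlation
inequalities, they prove that $\E|x_T|^2\ge cT^{1+c_*}$ if $\gamma/2<\xi<\gamma/2+c_*$ and
$\alpha$ is large, where $c_*\approx0.973$ \cite[Theorem 1.7]{SS26}. They ask how the
threshold in $\xi$ depends on $\gamma$. From the two-body part of the interaction, they
predict superdiffusive behavior at large coupling for $\xi<3+\gamma/2$, and diffusive
behavior above this value. They also point out that simple random walk in dimension
$d\ge3$ is covered neither by their method nor by \cite{PSS08}.

We answer this question. The phase diagram is the following.
\begin{center}
\begin{tabular}{c|ccc}
 & $\xi\le\gamma+1$ & $\gamma+1<\xi\le\gamma+2$ & $\xi>\gamma+2$\\ \hline
ballistic & for all $\alpha$ & for large $\alpha$ & never\\
diffusive & never & for small $\alpha$ & for all $\alpha$
\end{tabular}
\end{center}
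It holds for every real $\gamma\ge2$ for a class of walks which contains simple random walk
on $\Z^d$ for all $d$, and for every even $\gamma$ for all product walks. Since
$\gamma+2\ge3+\gamma/2$, the first half of the prediction is true, with ballistic behavior.
The second half is false whenever $\gamma>2$. For example, when $\gamma=4$ the threshold is
$6$ rather than $5$.

The ballistic results are stated in Section~\ref{sec:ballistic}, together with the main
tool. In Section~\ref{sec:diffusive} we prove an invariance principle in both diffusive
regimes, by the block version of Dobrushin's method. Section~\ref{sec:proofs} contains the
proofs of the ballistic results. They rest on a contour argument which uses no correlation
inequality and includes the borderline case $\xi=\gamma+2$.

\section{Ballistic behavior for slowly decaying interactions}\label{sec:ballistic}

\subsection{The model}

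Throughout, $\gamma\ge2$ is real, $\eta$ is invariant under $\phi\mapsto-\phi$, and its
support $S$ is bounded and spans $\R^d$. Dilating the steps only rescales $\alpha$, so we
assume that $\max_{\phi\in S}|\phi|=1$. We set
\[ s=\xi-\gamma. \]
An {\em interval} is a finite nonempty set of consecutive integers. For intervals $I$ and
$\Lambda$, let
\[
m_I=\frac1{|I|}\sum_{k\in I}\phi_k,\qquad h_I=|I|^{-s}\big(1-|m_I|^\gamma\big),\qquad
H_\Lambda=\sum_{I\subset\Lambda}h_I ,
\]
where the last sum runs over intervals. Note that $0\le h_I\le|I|^{-s}$. Let $\mu_\Lambda$
be the probability measure with density $e^{-\alpha H_\Lambda}/Z_{|\Lambda|}$ with respect
to $\eta^{\otimes\Lambda}$. Then $\mu_{[1,T]}$ is the measure $\mu_T$ of~\eqref{eq:model}.

In this section and in Section~\ref{sec:proofs}, except in Corollary~\ref{cor:product}, we
make the following assumption.
\begin{itemize}
\item[(F)] The set $S$ is finite, and the orthogonal maps preserving $\eta$ act
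transitively on the set $\cE=\{e\in S:|e|=1\}$ of longest steps.
\end{itemize}
It holds for simple random walk on $\Z^d$. We write $N=|\cE|$, and $p_0$ for the common
value of $\eta(\{e\})$, $e\in\cE$. The distance from a straight path is measured by
\[
\rho_e(I)=\frac{|\{k\in I:\phi_k\ne e\}|}{|I|},\qquad \rho(I)=\min_{e\in\cE}\rho_e(I).
\]
If $\rho(I)<1/2$, the minimizer is unique and we call it the {\em direction} of $I$. Under
$\mu_n$ we abbreviate $\rho([1,n])$ to $\rho$.

There is a constant $c_0>0$ such that
\begin{equation}\label{eq:compare}
c_0\,\rho(I)\le1-|m_I|^\gamma\le2\gamma\,\rho(I).
\end{equation}
The upper bound follows from $|m_I|\ge1-2\rho(I)$. For the lower bound, write
\[ 1-|m_I|^\gamma\ge1-|m_I|^2=|I|^{-2}\sum_{j,k\in I}(1-\phi_j\cdot\phi_k). \]
Since $S$ is finite, each term is at least some $c_0>0$ unless $\phi_j=\phi_k\in\cE$, and
the proportion of such pairs is at most $1-\rho(I)$.

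\subsection{Ballisticity results}

\begin{thm}[Arbitrary coupling]\label{thm:all}
Assume {\rm(F)} and $s\le1$. For all $\alpha>0$ and $\varepsilon>0$ there is $c>0$ such
that, for $T$ large enough,
\[ \mu_T(\rho>\varepsilon)\le\exp(-cT^{2-s}). \]
\end{thm}

For $1<s\le2$, let
\[ \omega(n)=\sum_{t=1}^nt^{1-s}, \]
which is of order $n^{2-s}$ if $s<2$, and of order $\log n$ if $s=2$.

\begin{thm}[Large coupling]\label{thm:large}
Assume {\rm(F)} and $1<s\le2$. For every $\varepsilon>0$ there are $\alpha_1<\infty$ and
$c>0$ such that, for all $\alpha\ge\alpha_1$ and $T\ge1$,
\[ \mu_T(\rho>\varepsilon)\le\exp(-c\,\alpha\,\omega(T)). \]
\end{thm}

On the event $\{\rho\le\varepsilon\}$ there is $e\in\cE$ with
$\max_{k\le T}|x_k-ke|\le2\varepsilon T$. Thus in both theorems the whole path stays close
to a segment, traveled at nearly the maximal speed.

\begin{cor}[Product walks]\label{cor:product}
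Let $\gamma$ be an even integer and $\eta=\eta_1^{\otimes d}$, where $\eta_1\ne\delta_0$ is
symmetric and compactly supported. If $s\le1$ and $\alpha>0$, or if $1<s\le2$ and $\alpha$
is large enough, then $\liminf_{T\to\infty}T^{-2}\,\E|x_T|^2>0$.
\end{cor}

\begin{proof}
We use two comparison results, both valid for even $\gamma$. By \cite[Corollary 3.2]{SS26},
$\E|x_T|^2$ is at least $d$ times the same quantity for the one-dimensional model with step
law $\eta_1$. By Wells' inequality (\cite[Appendix]{BLP81}, see \cite[Theorem 3.5]{SS26}),
the latter does not increase when $\eta_1$ is replaced by $\frac12(\delta_a+\delta_{-a})$,
for some $a>0$ depending only on $\eta_1$. The resulting model is a dilated simple random
walk with coupling $\alpha a^\gamma$, to which Theorems~\ref{thm:all} and~\ref{thm:large}
apply.
\end{proof}

\subsection{A key tool: cutting and gluing}

Assume here that $1<s\le2$. We first record some properties of $\omega$. It is increasing,
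$\omega(n)/n$ is nonincreasing, and $\omega(n)\ge\max(n^{2-s},\log(n+1))$. Grouping the
terms of $\omega(qn)$ into $q$ blocks of length $n$ gives
\begin{equation}\label{eq:submult}
\omega(qn)\le\omega(n)+n^{2-s}\omega(q)\le2\,\omega(q)\,\omega(n).
\end{equation}
If $J$ is an interval of length $n$, the sum of $|I\cap J|$ over the intervals
$I\not\subset J$ of length $t$ is at most $\min(2t^2,nt)$. Summing over $t$, we get
\begin{equation}\label{eq:surface}
6\gamma\sum_{I\not\subset J}\frac{|I\cap J|}{|I|^{s+1}}\le C_1\,\omega(|J|),
\qquad\text{where } C_1=\frac{12\gamma s}{s-1}.
\end{equation}

Since $h_I\ge0$, we have $Z_{n+m}\le Z_nZ_m$. Moreover $Z_n\ge p_0^n$, because a straight
path has zero energy. By Fekete's lemma, $f=-\lim n^{-1}\log Z_n$ exists, is finite, and
\[ \tZ_n:=e^{fn}Z_n\ge1\qquad\text{for all }n. \]
We say that a configuration on $J$ is {\em $(e,u)$-regular} if $\rho_e(I)\le u$ for every
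initial segment and every final segment $I$ of $J$, including $J$ itself. We denote this
event by $R(e,u)$.

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item {\rm(Cutting)} Partition $[1,n]$ into intervals $J_1,\dots,J_r$, and let
$H^\times=H_{[1,n]}-\sum_iH_{J_i}$. If each event $E_i$ depends only on the steps in $J_i$,
then for all $y\ge0$,
\begin{equation}\label{eq:cut}
\mu_n\Big(\{H^\times\ge y\}\cap\bigcap_iE_i\Big)\le
e^{-\alpha y}\prod_i\tZ_{|J_i|}\,\mu_{J_i}(E_i).
\end{equation}
\item {\rm(Gluing)} For all $n\ge1$, $e\in\cE$ and $u>0$,
\begin{equation}\label{eq:glue}
\tZ_n\,\mu_n(R(e,u))\le e^{C_1\alpha u\,\omega(n)}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The left side of \eqref{eq:cut} is at most
$e^{-\alpha y}Z_n^{-1}\prod_iZ_{|J_i|}\mu_{J_i}(E_i)$, and $Z_n^{-1}\le e^{fn}$.

For \eqref{eq:glue}, split $[1,rn]$ into $r$ blocks $J_i$ of length $n$, and suppose that
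all of them are $(e,u)$-regular. An interval $I$ contained in no block is a disjoint union
of initial and final segments of blocks, so $\rho_e(I)\le u$. By \eqref{eq:compare},
$h_I\le2\gamma u\sum_i|I\cap J_i|\,|I|^{-s-1}$. Hence $H^\times\le rC_1u\,\omega(n)$
by~\eqref{eq:surface}, and
\[ Z_{rn}\ge\big(Z_n\,\mu_n(R(e,u))\,e^{-C_1\alpha u\,\omega(n)}\big)^r. \]
It remains to take $r$-th roots and let $r\to\infty$.
\end{proof}

Dropping the interaction across a cut could a priori cost an energy of order $\omega(n)$,
as much as a macroscopic turn of the path. The lemma reduces this cost to order
$u\,\omega(n)$, provided the pieces are regular with probability bounded below. This is
what makes an induction on the length possible.

\subsection{Discussion}

\paragraph{On the two-body prediction.}
The following heuristic is not used in the proofs. In $(\phi_1+\dots+\phi_t)^\gamma$, the
product of two given steps is multiplied by $\gamma-2$ further copies of the sum. Keeping
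only the two-body terms amounts to giving these copies their diffusive size $\sqrt t$. This
leads to the coupling $r^{\gamma/2+1-\xi}$ and to the threshold $3+\gamma/2$. On a stretched
path the copies have size $t$, and the coupling is $r^{\gamma-\xi}$. The ballistic phase is
thus held together by an interaction which is not visible from the diffusive phase.

\paragraph{On related methods.}
Contour arguments for long-range Ising chains go back to Fr\"ohlich and Spencer
\cite{FS82}; see also \cite{CFMP05}. Their contours are defined by distance conditions
between spin flips. Ours are defined by a density condition, as in the
Calder\'on--Zygmund decomposition. Comparing partition functions with the free energy up to
a small boundary term, by induction on the volume, is familiar from Pirogov--Sinai theory
\cite{Zah84}. For $s=2$, the alternative between several bad blocks and one expensive
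change of direction follows the renormalization scheme of \cite{DGT24}.

\paragraph{On what is not proved.}
For $1<s\le2$ we do not show that a single critical value of $\alpha$ separates the two
phases. We do not treat $\gamma<2$. When $\gamma$ is not an even integer, our ballistic
results require~(F).

\section{Diffusive behavior for fast decay or weak coupling}\label{sec:diffusive}

Assumption (F) is not needed in this section.

\subsection{The invariance principle}

\begin{thm}\label{thm:clt}
For every $s>1$ there is $\alpha_0\in(0,\infty]$, with $\alpha_0=\infty$ if $s>2$, such
that the following holds for $\alpha<\alpha_0$. Under $\mu_T$, the linearly interpolated
process $(T^{-1/2}x_{tT})_{0\le t\le1}$ converges in law to a centered Brownian motion with
a positive definite covariance matrix $\Sigma$. Moreover
$T^{-1}\E|x_T|^2\to\operatorname{tr}\Sigma$.
\end{thm}

The main ingredient is a bound on the influence of boundary conditions. For intervals
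$\Lambda\subset\Lambda'$ and $\zeta\in S^{\Lambda'\setminus\Lambda}$, let
$\mu_{\Lambda'}(\cdot\,|\,\zeta)$ be the conditional law of the steps in $\Lambda$. It is
defined for every $\zeta$ by its explicit density. For a bounded measurable function $F$ of
the steps, let $\delta_j(F)$ be the supremum of the change in $F$ when only $\phi_j$ is
modified.

\begin{prop}\label{prop:comparison}
Let $s>1$. There is $\alpha_0\in(0,\infty]$, infinite if $s>2$, such that for
$\alpha<\alpha_0$ there exist a summable function $b:\Z\to[0,\infty)$ and a function
$\chi$ with $\chi(r)\to0$ as $r\to\infty$ with the following properties. Let
$\nu=\mu_{\Lambda'}(\cdot\,|\,\zeta)$ and $\nu'=\mu_{\Lambda''}(\cdot\,|\,\zeta')$ be two
conditional laws on the same interval $\Lambda$.
\begin{enumerate}
\item[(a)] If $W$ is an interval with $\Lambda\subset W\subset\Lambda'\cap\Lambda''$, and
$\zeta=\zeta'$ on $W\setminus\Lambda$, then
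\[ |\nu F-\nu'F|\le\sum_{j\in\Lambda}\chi(\dist(j,W^c))\,\delta_j(F). \]
\item[(b)] If $\Lambda'=\Lambda''$ and $\zeta,\zeta'$ differ only at the site $k$, then
\[ |\nu F-\nu'F|\le\sum_{j\in\Lambda}b(j-k)\,\delta_j(F). \]
\end{enumerate}
\end{prop}

We will use two elementary facts. First, if the density of one probability measure with
respect to another is proportional to $e^g$, then their total variation distance is at most
$1-e^{-\osc g}\le\osc g$.

Second, since $\gamma\ge2$, the function $|m|^\gamma$ has gradient bounded by $\gamma$ and
Hessian bounded by $\gamma^2$ on the unit ball. Hence
\begin{equation}\label{eq:lip}
\delta_j(h_I)\le2\gamma|I|^{-s-1},
\end{equation}
and the mixed second differences of $h_I$ in two distinct steps are at most
$4\gamma^2|I|^{-s-2}$. Summing over the intervals containing $i$ and $j$, the mixed second
differences of $H_{\Lambda'}$ in $(\phi_i,\phi_j)$ are at most $C_2|i-j|^{-s}$, where $C_2$
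depends only on $\gamma$ and $s$. Consequently, modifying one step $\phi_i$ outside an
interval $B$ changes the conditional law of the steps in $B$, given all others, by at most
\begin{equation}\label{eq:mixed}
C_2\,\alpha\sum_{j\in B}|i-j|^{-s}
\end{equation}
in total variation.

\subsection{Proof of Theorem~\ref{thm:clt}}

We admit Proposition~\ref{prop:comparison} for the moment, and assume as we may that
$b(0)\ge1$. Let $\cF_k=\sigma(\phi_1,\dots,\phi_k)$. Constants do not depend on $T$.

\step{Step 1: concentration}
We argue as in \cite{Kul03}. By (b), any bounded $F$ satisfies
\begin{equation}\label{eq:increment}
\big|\E[F|\cF_k]-\E[F|\cF_{k-1}]\big|\le\sum_{j\ge k}b(j-k)\,\delta_j(F).
\end{equation}
By Young's inequality, the squares of the right sides have sum at most
$\|b\|_1^2\sum_j\delta_j(F)^2$. Azuma's inequality then gives
\begin{equation}\label{eq:conc}
\mu_T(|F-\E F|>y)\le2\exp\Big(-\frac{c\,y^2}{\sum_j\delta_j(F)^2}\Big).
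\end{equation}
By symmetry $\E\phi_k=0$. Thus $\E|x_l-x_k|^4\le C(l-k)^2$, and the rescaled paths are
tight.

\step{Step 2: martingale approximation}
Let $M_k=\E[x_T|\cF_k]$ and $D_k=M_k-M_{k-1}$. The $D_k$ are uniformly bounded by
\eqref{eq:increment}. We have $M_k-x_k=\E[x_T-x_k|\cF_k]$. Applying \eqref{eq:increment} to
the coordinates of $x_T-x_k$, we obtain
\[
\max_{k\le T}\E|M_k-x_k|^2\le C\sum_{r=0}^{T}\Big(\sum_{z>r}b(z)\Big)^2=o(T).
\]
It therefore suffices to prove the invariance principle for $M$. Let
$V_k=\E[D_kD_k^\top|\cF_{k-1}]$. By the functional central limit theorem for martingales
with bounded increments \cite[Theorem 7.1.4]{EK86}, we only need a deterministic matrix
$\Sigma$ such that
\begin{equation}\label{eq:bracket}
\frac1T\sum_{k\le tT}V_k\longrightarrow t\,\Sigma\quad\text{in probability, for every }t\in[0,1].
\end{equation}
As the $V_k$ are bounded, this also yields $T^{-1}\E[x_Tx_T^\top]\to\Sigma$.

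\step{Step 3: proof of \eqref{eq:bracket}}
Fix $\varepsilon>0$. In
\[ D_k=\sum_{j\ge k}\big(\E[\phi_j|\cF_k]-\E[\phi_j|\cF_{k-1}]\big), \]
the term of index $j$ is bounded by $Cb(j-k)$. We may thus restrict the sum to
$j\le k+r_1$, with an error which is uniformly small when $r_1$ is large.

Let $r>r_1$ and suppose that $W=[k-r,k+r]\subset[1,T]$. Condition further on the steps to
the right of $W$, and apply (a) with $\Lambda=[k+1,k+r]$ or $\Lambda=[k,k+r]$. This shows
that the remaining conditional expectations differ from those computed under $\mu_W$ by a
quantity which tends to $0$ uniformly as $r\to\infty$. The same holds, in total variation,
for the law of $\phi_k$ given $\cF_{k-1}$. By translation invariance, there exist therefore
$r$ and a bounded matrix-valued function $v$, both independent of $k$ and $T$, such that
\[ \|V_k-v(\phi_{k-r},\dots,\phi_{k-1})\|\le\varepsilon\qquad\text{for }r<k\le T-r. \]

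Now apply (a) with $\Lambda=W$ a long interval centered at $k$. It shows that the
expectations of $v(\phi_{k-r},\dots,\phi_{k-1})$ satisfy the Cauchy criterion as
$\min(k,T-k)\to\infty$. Call their limit $\Sigma_\varepsilon$. By \eqref{eq:conc}, any
partial sum of these variables has variance $O(T)$. So \eqref{eq:bracket} holds with
$\Sigma_\varepsilon$ in place of $\Sigma$, up to an error $\varepsilon$. Taking $t=1$ gives
$\|\Sigma_\varepsilon-\Sigma_{\varepsilon'}\|\le\varepsilon+\varepsilon'$, and
\eqref{eq:bracket} follows with $\Sigma=\lim_{\varepsilon\to0}\Sigma_\varepsilon$.

\step{Step 4: nondegeneracy}
Let $y\in\R^d$ be a unit vector, let $\mathcal G_k=\sigma(\phi_j,\,j\ne k)$, and set
\[ F=\sum_{k=1}^T\big(y\cdot\phi_k-\E[y\cdot\phi_k|\mathcal G_k]\big). \]
By \eqref{eq:mixed} we have $\delta_j(F)\le C$, so $\E F^2\le CT$ by \eqref{eq:conc}. By
\eqref{eq:lip} and $s>1$, the conditional density of $\phi_k$ given $\mathcal G_k$ with
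respect to $\eta$ is bounded below. Since $\eta$ is symmetric and $S$ spans $\R^d$,
\[ \E[F\;y\cdot x_T]=\sum_{k=1}^T\E\Var(y\cdot\phi_k|\mathcal G_k)\ge cT. \]
The Cauchy--Schwarz inequality gives $\E(y\cdot x_T)^2\ge c'T$, hence $y^\top\Sigma y>0$.
\qed

\subsection{Proof of Proposition~\ref{prop:comparison}}

We verify a block condition of Dobrushin--Shlosman type \cite{DS85}, and then run
Dobrushin's comparison argument \cite{Dob70} with blocks. General theorems of this kind can
be found in \cite{RvH14}.

\step{Step 1: loss of memory when $s>2$}
Consider two conditional laws of the same $\mu_{\Lambda'}$ on an interval $B$, with
boundary conditions that agree to the right of $B$. We claim that for each $\Delta>0$ there
is $r_*$, independent of $B$, $\Lambda'$ and the boundary conditions, such that their
marginals on $B$ minus its first $r_*$ sites are at distance at most $\Delta$.

Let $a_r=2\alpha\sum_{t>r}t^{1-s}$, which is finite and tends to $0$. The two Hamiltonians
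differ, up to a constant, only through intervals crossing the left end of $B$. There are at
most $t$ such intervals of length $t$. So the two laws are at distance at most $1-p$, where
$p=e^{-a_0}$, and we can couple their first $r$ steps so that they agree with probability
at least $p$.

Given these steps, the laws of the remaining ones form a pair of the same type. If the
first $r$ steps agree, only intervals of length greater than $r$ crossing the left end of
$B$ distinguish these laws, which are then at distance at most $a_r$. The supremum $d_k$ of
the distance after deleting the first $kr$ sites therefore satisfies
$d_{k+1}\le a_r+(1-p)d_k$. Thus $d_k\le a_r/p+(1-p)^k$, which proves the claim. The claim
also holds with left and right exchanged.

\step{Step 2: one block}
For an interval $\widehat B$ of length $L$ meeting $\Lambda$, let
$B=\widehat B\cap\Lambda$, and let $P_B$ be the kernel which resamples the steps in $B$
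under $\nu$. Clearly $\delta_i(P_BF)=0$ for $i\in B$. We show that, for a suitable $L$,
\begin{equation}\label{eq:dust}
\delta_i(P_BF)\le\delta_i(F)+\sum_{j\in B}g(\widehat B,i,j)\,\delta_j(F)
\qquad\text{for }i\in\Lambda\setminus B,
\end{equation}
with translation invariant coefficients $g\ge0$ such that
$\sum_{i\notin\widehat B}\sum_{j\in\widehat B}g(\widehat B,i,j)\le L/2$.

If $1<s\le2$, take $L=1$ and $g=C_2\alpha|i-j|^{-s}$. By \eqref{eq:mixed}, this works for
$\alpha$ below some $\alpha_0>0$.

If $s>2$, let $\alpha$ be arbitrary and fix an integer $r_0$. When
$\dist(i,\widehat B)>r_0$, we may take $g=C\alpha\dist(i,\widehat B)^{1-s}$ by
\eqref{eq:mixed}. When $\dist(i,\widehat B)\le r_0$, we use Step 1, noting that the end of
$\widehat B$ facing $i$ lies in $\Lambda$. We may then take $g=1$ for the $r_*$ sites $j$ of
$\widehat B$ closest to $i$, and $g=\Delta$ for the others. The sum of the coefficients is
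at most
\[ 2C\alpha L\sum_{r>r_0}r^{1-s}+2r_0(r_*+L\Delta). \]
This is at most $L/2$ if we choose $r_0$ large, then $\Delta$ small, and finally $L$ large.

\step{Step 3: iteration}
Let $P$ be the average of the $P_B$ over the $|\Lambda|+L-1$ intervals $\widehat B$ meeting
$\Lambda$, and let $\lambda=L/(|\Lambda|+L-1)$. Each site lies in exactly $L$ of these
intervals. Set
\[ K(j-i)=\frac1L\sum_{\widehat B\ni j,\ \widehat B\not\ni i}g(\widehat B,i,j). \]
Then $\|K\|_1\le1/2$, and \eqref{eq:dust} gives
\[ \delta_i(PF)\le(1-\lambda)\,\delta_i(F)+\lambda\sum_jK(j-i)\,\delta_j(F). \]
It follows that $\osc(P^nF)\to0$ and that
\[
\lambda\sum_{n\ge0}\delta_i(P^nF)\le\sum_jG(j-i)\,\delta_j(F),
\qquad\text{where } G=\sum_{n\ge0}K^{*n},\quad\|G\|_1\le2 .
\]
Let $P'_B$ be the resampling kernels of $\nu'$. Suppose that the numbers $\sigma_i$ are
such that $P_B(\phi,\cdot)$ and $P'_B(\phi,\cdot)$ are at distance at most $\sigma_i$, for
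all $\phi$ and all $B\ni i$. Since $\nu'P'_B=\nu'$, we have
$|\nu'(PF-F)|\le\lambda\sum_i\sigma_i\delta_i(F)$. Since $\nu P=\nu$ and
$\osc(P^nF)\to0$, we have $\nu'P^nF\to\nu F$. By telescoping,
\begin{equation}\label{eq:dobrushin}
|\nu F-\nu'F|\le\sum_{i,j\in\Lambda}\sigma_i\,G(j-i)\,\delta_j(F).
\end{equation}

In case (a), the two kernels differ only through intervals which leave $W$. By
\eqref{eq:lip} we may take $\sigma_i=C\dist(i,W^c)^{1-s}$, where $C$ depends on $L$ and
$\alpha$. Then \eqref{eq:dobrushin} gives (a) with
$\chi(r)=2C(r/2)^{1-s}+C\sum_{|z|\ge r/2}G(z)$. In case (b), by \eqref{eq:mixed} we may take
$\sigma_i=C(1+|i-k|)^{-s}$. Then (b) holds with $b=C(1+|\cdot|)^{-s}*G$, which is summable.
\qed

\section{Mathematical analysis of the ballistic regimes}\label{sec:proofs}

We assume (F) again. Section~\ref{sec:energy} gives a deterministic lower bound on the
energy of a path which is not straight. We use it in Section~\ref{sec:all} to prove
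Theorem~\ref{thm:all}. Contours are introduced in Section~\ref{sec:contours}. In
Section~\ref{sec:induction} we prove Theorem~\ref{thm:large} by induction on the length.
One part of the induction, Proposition~\ref{prop:step}, is postponed to
Section~\ref{sec:step}.

\subsection{The energy of a path which is not straight}\label{sec:energy}

We call an interval of length $t$ contained in $[1,n]$ a {\em $t$-window}. Let $t\ge2$.
\begin{itemize}
\item[(W1)] If all the $t$-windows $I$ inside some interval satisfy $\rho(I)<1/4$, then
they all have the same direction. Otherwise two consecutive windows would contain more than
$3t/2$ steps in total, whereas their union has $t+1$ sites.
\item[(W2)] If $n\ge2t$ and some $t$-window has $\rho(I)\ge1/4$, then at least $t/8$ of the
$t$-windows have $\rho(I)\ge1/8$. Indeed, shifting $I$ by one site changes $\rho(I)$ by at
most $1/t$.
\end{itemize}

\begin{lem}\label{lem:energy}
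Let $w=n\rho([1,n])$. For every $s\in\R$ and every integer $t$ with $2\le t\le w/4$,
\begin{equation}\label{eq:scale}
\sum_{I\subset[1,n],\ |I|=t}h_I\ge\frac{c_0}{64}\,t^{1-s}.
\end{equation}
If $1<s\le2$ and $w\ge1$, then $H_{[1,n]}\ge c_1\omega(w)$, where $c_1>0$ depends only on
$c_0$.
\end{lem}

\begin{proof}
By \eqref{eq:compare}, for the first claim it suffices to show that
$\sum_{|I|=t}\rho(I)\ge t/64$. If some $t$-window has $\rho(I)\ge1/4$, this follows from
(W2). Otherwise all $t$-windows have the same direction $e$ by (W1). At least $w$ steps
differ from $e$, and at least $w-2t\ge2t$ of them belong to exactly $t$ windows. The sum is
then at least $2t$.

If $w\ge8$, put $k=\lfloor w/4\rfloor$ and sum \eqref{eq:scale} over $2\le t\le k$. The
second claim follows from $\omega(k)-1\ge\omega(k)/3\ge\omega(w)/24$. If $1\le w<8$, either
some step is not in $\cE$, or two consecutive steps differ. So some $I$ with $|I|\le2$ has
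$\rho(I)\ge1/2$, and $h_I\ge c_0/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Write $H=H_{[1,T]}$. Since $Z_T\ge p_0^T$,
\begin{equation}\label{eq:entropy}
\mu_T(H\ge y)\le p_0^{-T}e^{-\alpha y}.
\end{equation}
By \eqref{eq:scale} there is $c_\varepsilon>0$ such that, for large $T$,
\begin{equation}\label{eq:top}
\rho>\varepsilon\quad\Longrightarrow\quad
\sum_{\varepsilon T/8\le|I|\le\varepsilon T/4}h_I\ge c_\varepsilon T^{2-s}.
\end{equation}
For $s<1$, these two bounds prove the theorem.

Let now $s=1$. Energy and entropy are then of the same order. We will lower the energy by
turning a bounded number of pieces of the path, which costs almost no entropy. By
\eqref{eq:entropy} there is $A<\infty$ with $\mu_T(H>AT)\le e^{-T}$. Consider a
configuration $\phi$ such that $H(\phi)\le AT$ and $\rho>\varepsilon$.

\step{Step 1: choice of a scale}
Let $r(t)=T^{-1}\sum_{|I|=t}\rho(I)$. By \eqref{eq:compare}, $\sum_tr(t)/t\le A/c_0$. Let
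$0<a<\min(\varepsilon/8,1/3)$, to be fixed below. For $0<a'<a$,
\[
\sum_{a'T\le t\le aT}\frac1{t\log(T/t)}\ \xrightarrow[T\to\infty]{}\
\log\frac{\log(1/a')}{\log(1/a)}.
\]
Choose $a'$ so that this limit exceeds $A/(c_0a)$. For large $T$, there must then be an
integer $\ell\in[a'T,aT]$ such that $r(\ell)\log(T/\ell)\le a$.

\step{Step 2: alignment}
Among the $\ell$ partitions of $\Z$ into blocks of length $\ell$, choose one for which the
blocks $J\subset[1,T]$ satisfy $\sum_J\ell\rho(J)\le Tr(\ell)$. This is possible by
averaging. Fix $e_0\in\cE$ and, for each $e\in\cE$, a symmetry $O_e$ of $\eta$ sending $e$
to $e_0$. In each of these blocks $J$, apply $O_e$ to all steps, where $e$ minimizes
$\rho_e(J)$. Leave the two incomplete end blocks unchanged.

In the resulting configuration $\psi$, the number of steps different from $e_0$ is at most
$w'=Tr(\ell)+2\ell$. The terms $h_I$ with $I$ inside a block are the same for $\phi$ and
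$\psi$. Let $H^\times$ be the sum of the other terms. As $\ell<\varepsilon T/8$,
\eqref{eq:top} gives $H^\times(\phi)\ge c_\varepsilon T$.

The contribution of the intervals of length $t$ to $H^\times(\psi)$ is at most $2T/\ell$,
since there are at most $2T/\ell$ block boundaries and $h_I\le1/t$. It is also at most
$2\gamma w'/t$, by \eqref{eq:compare}. We use the first bound for $t\le a\ell$ and the
second one for larger $t$. Since $T/\ell\ge1/a\ge3$,
\[
H^\times(\psi)\le2aT+2\gamma w'\Big(1+\log\frac T{a\ell}\Big)
\le2aT+6\gamma w'\log\frac T\ell
\le\Big(2a+6\gamma a+12\gamma a\log\frac1a\Big)T.
\]
We fix $a$ so that the right side is at most $c_\varepsilon T/2$. Then
$H(\psi)\le H(\phi)-c_\varepsilon T/2$.

\step{Step 3: counting}
The map $\tau$ sending $\phi$ to $\psi$ is specified by $\ell$, the partition and one
symmetry per block. It thus belongs to a fixed family of at most $T^2N^{1/a'}$ bijections,
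all preserving $\eta^{\otimes T}$. For each of them, a change of variables gives
\[ \mu_T\big(H\circ\tau\le H-c_\varepsilon T/2\big)\le e^{-\alpha c_\varepsilon T/2}. \]
A union bound finishes the proof. \qed

\subsection{Contours}\label{sec:contours}

From now on $1<s\le2$. Fix $\theta\in(0,1/10)$. For $e\in\cE$, let $U_e$ be the union of
all intervals $I\subset[1,n]$ with $\rho_e(I)>\theta$. Every step different from $e$ has
its index in $U_e$. The maximal intervals contained in $U_e$ are called
{\em $e$-contours}. A contour is {\em proper} if it is not the whole of $[1,n]$.
\begin{itemize}
\item[(C1)] Every $e$-contour $J$ satisfies $\rho_e(J)>\theta/2$. Indeed, a minimal cover
of $J$ by intervals $I\subset J$ with $\rho_e(I)>\theta$ covers each site at most twice.
\item[(C2)] If an interval $I\subset[1,n]$ meets an $e$-contour $J$ and $I\not\subset J$,
then $\rho_e(I\cap J)\le2\theta$. Indeed, $I\cap J$ is adjacent to a site $k\in I\setminus J$,
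and $k\notin U_e$ by maximality of $J$. So $(I\cap J)\cup\{k\}$ contains at most
$\theta(|I\cap J|+1)$ steps different from $e$.
\end{itemize}
If $J$ is proper, (C2) with $I=[1,n]$ gives $\rho_e(J)\le2\theta<1/2$. Hence
$\rho(J)=\rho_e(J)>\theta/2$.

\begin{lem}\label{lem:peierls}
Let $e\in\cE$, and let $J_1,\dots,J_r\subset[1,n]$ be disjoint intervals of lengths
$n_1,\dots,n_r$. Then
\[
\mu_n(J_1,\dots,J_r\text{ are proper $e$-contours})\le
\prod_{i=1}^re^{C_1\alpha\theta\,\omega(n_i)}\,
\frac{\mu_{n_i}(\rho>\theta/2)}{\mu_{n_i}(R(e,\theta))}.
\]
\end{lem}

\begin{proof}
Let $E$ be the event on the left, and let $H'=H_{[1,n]}-\sum_iH_{J_i}$. Fix the steps
outside $\bigcup_iJ_i$, and take two configurations extending them: $\phi\in E$, and $\psi$
which is $(e,\theta)$-regular on every $J_i$.

Let $I$ be an interval appearing in $H'$. Each nonempty $I\cap J_i$ is an initial or a
final segment of $J_i$. By (C2) and regularity, $\phi$ and $\psi$ differ on at most
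$3\theta|I\cap J_i|$ of its sites. By \eqref{eq:lip} and \eqref{eq:surface},
\begin{equation}\label{eq:replace}
H'(\psi)-H'(\phi)\le6\gamma\theta\sum_i\sum_{I\not\subset J_i}\frac{|I\cap J_i|}{|I|^{s+1}}
\le C_1\theta\sum_i\omega(n_i).
\end{equation}
Let $y$ be the minimum of $H'(\phi)$ over all such $\phi$; if there is none, the
conditional probability of $E$ vanishes. On $E$ we have $\rho(J_i)>\theta/2$ for all $i$.
So the integral of $e^{-\alpha H_{[1,n]}}\mathbf 1_E$ over the steps in $\bigcup_iJ_i$ is
at most
\[ e^{-\alpha y}\prod_iZ_{n_i}\,\mu_{n_i}(\rho>\theta/2). \]
Restricting to the configurations $\psi$ and using \eqref{eq:replace}, the same integral
without $\mathbf 1_E$ is at least
\[ e^{-\alpha y}\prod_ie^{-C_1\alpha\theta\,\omega(n_i)}Z_{n_i}\,\mu_{n_i}(R(e,\theta)). \]
The ratio bounds the conditional probability of $E$, whatever the outside steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}\label{sec:induction}

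Let $\kappa=C_1\alpha\theta$ and $0<u\le\theta/4$. We prove by induction on $n$ the two
statements
\[
(\mathrm P_n)\quad\mu_n(\rho>\theta/2)\le e^{-3\kappa\omega(n)},
\qquad\qquad
(\mathrm Q_n)\quad\mu_n(R(e,u))\ge\frac1{2N}\ \text{ for all }e\in\cE.
\]
The next lemma improves the accuracy from $\theta$ to the much smaller $u$. The proposition
that follows uses this gain to pass to the next length.

\begin{lem}\label{lem:improve}
Given $\theta$ and $u$, the following holds for all sufficiently large $\alpha$, uniformly
in $n$. If $(\mathrm P_m)$ holds for $m\le n$ and $(\mathrm Q_m)$ holds for $m<n$, then
$(\mathrm Q_n)$ holds, and
\begin{equation}\label{eq:gain}
\tZ_n\le e^{2C_1\alpha u\,\omega(n)},\qquad
\mu_n(\rho>\theta/4)\le(N+1)\,e^{-\theta\kappa\omega(n)/16}.
\end{equation}
\end{lem}

\begin{prop}\label{prop:step}
For every sufficiently small $\theta>0$ there is $u\in(0,\theta/4]$ such that the following
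holds for all sufficiently large $\alpha$, uniformly in $n$. If \eqref{eq:gain} holds for
all lengths smaller than $n$, then $(\mathrm P_n)$ holds.
\end{prop}

The hypothesis of the proposition is empty for $n=1$. Applying the proposition and the
lemma alternately, we obtain $(\mathrm P_n)$ for every $n$. With $\theta\le2\varepsilon$,
this is Theorem~\ref{thm:large}.

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Assume that $e^\kappa\ge2N$. Proper contours have length less than $n$, and
$R(e,u)\subset R(e,\theta)$. So Lemma~\ref{lem:peierls} and the hypotheses give, for any
distinct intervals $J_1,\dots,J_r$,
\begin{equation}\label{eq:peierls}
\mu_n(J_1,\dots,J_r\text{ are proper $e$-contours})\le\prod_ie^{-\kappa\omega(|J_i|)}.
\end{equation}
The left side vanishes if the intervals are not disjoint.

Let $U'_e$ be the union of the proper $e$-contours. Let $A\subset[1,n]$ be an interval of
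length $a$, and let $\lambda=\kappa\omega(a)/(2a)$. By the monotonicity of $\omega(m)$ and
of $\omega(m)/m$, every interval $J$ satisfies $\lambda|J\cap A|\le\kappa\omega(|J|)/2$.
Write
\[
e^{\lambda|U'_e\cap A|}=\prod_J\Big(1+\big(e^{\lambda|J\cap A|}-1\big)
\mathbf 1_{\{J\text{ is a proper $e$-contour}\}}\Big),
\]
expand the product, and use \eqref{eq:peierls} together with $e^x-1\le xe^x$. Since
$\sum_{|J|=m}|J\cap A|\le am$, we find
\[
\E\,e^{\lambda|U'_e\cap A|}\le\exp\Big(\lambda\sum_J|J\cap A|\,e^{-\kappa\omega(|J|)/2}\Big)
\le\exp\Big(\lambda a\sum_{m\ge1}m\,e^{-\kappa\omega(m)/2}\Big).
\]
As $\omega(m)\ge\log(m+1)$, the last series is at most $u/2$ for large $\alpha$. Markov's
inequality then gives
\begin{equation}\label{eq:sparse}
\mu_n\big(|U'_e\cap A|>va\big)\le e^{-v\kappa\omega(a)/4}\qquad\text{for all }v\ge u.
\end{equation}

Suppose that $\rho\le\theta/2$, and let $e$ be the direction of $[1,n]$. By (C1), all
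$e$-contours are proper. Hence every step different from $e$ has its index in $U'_e$.
Applying \eqref{eq:sparse} with $A=[1,n]$ and $v=\theta/4$, summing over $e$ and using
$(\mathrm P_n)$, we get the second bound in \eqref{eq:gain}.

Applying \eqref{eq:sparse} instead with $v=u$ to all initial and final segments, we get
\[
\mu_n\Big(\bigcup_{e\in\cE}R(e,u)\Big)\ge1-e^{-3\kappa}-2N\sum_{a\ge1}e^{-u\kappa\omega(a)/4}
\ge\frac12
\]
for large $\alpha$. By (F), the events $R(e,u)$ all have the same probability, which proves
$(\mathrm Q_n)$. Finally \eqref{eq:glue} gives $\tZ_n\le2Ne^{C_1\alpha u\,\omega(n)}$. This
implies the first bound in \eqref{eq:gain} as soon as $e^{C_1\alpha u}\ge2N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}

Set $q=\lceil64/\theta\rceil$. Since $s>1$,
\begin{equation}\label{eq:small}
\theta\,\omega(q)\longrightarrow0\qquad\text{as }\theta\to0.
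\end{equation}
The constants are chosen in the following order: first $\theta$, then $u$ and an integer
$n_0$ depending on $\theta$, and finally $\alpha$. On the event $\{\rho>\theta/2\}$, the
integer $w=n\rho$ satisfies $w>\theta n/2$. In particular $w\ge1$ and $n\le qw$.

\step{Case 1: $n\le n_0$}
By Lemma~\ref{lem:energy} and \eqref{eq:submult}, on $\{\rho>\theta/2\}$ we have
\[ H_{[1,n]}\ge c_1\omega(w)\ge\frac{c_1\,\omega(n)}{2\,\omega(q)}\ge4C_1\theta\,\omega(n). \]
The last inequality holds for small $\theta$ by \eqref{eq:small}, whatever the value of
$n_0$. As $Z_n\ge p_0^{n_0}$, we get
$\mu_n(\rho>\theta/2)\le p_0^{-n_0}e^{-4\kappa\omega(n)}$. This implies $(\mathrm P_n)$ for
large $\alpha$.

\step{Case 2: $n>n_0$ and $s<2$}
Take $n_0\ge32/\theta$ and let $\ell=\lfloor\theta n/32\rfloor$, so that $1\le\ell<n$ and
$n\le q\ell$. Cut $[1,n]$ into at most $q$ intervals of length at most $\ell$. All intervals
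longer than $\ell$ contribute to $H^\times$. On $\{\rho>\theta/2\}$ we have $2\ell\le w/4$,
so we may sum \eqref{eq:scale} over $\ell<t\le2\ell$. This gives
\[
H^\times\ge\frac{c_0}{128}\,\ell^{2-s}\ge c_2\,\omega(\ell),
\qquad\text{where } c_2=\frac{c_0(2-s)}{128}.
\]
Choose $u$ such that $2C_1uq\le c_2/2$. By \eqref{eq:cut}, \eqref{eq:gain} and
\eqref{eq:submult},
\[
\mu_n(\rho>\theta/2)\le e^{-\alpha(c_2-2C_1uq)\,\omega(\ell)}
\le\exp\Big(-\frac{\alpha c_2\,\omega(n)}{4\,\omega(q)}\Big).
\]
By \eqref{eq:small}, this is at most $e^{-3\kappa\omega(n)}$ if $\theta$ is small enough.

\step{Case 3: $n>n_0$ and $s=2$}
A single dyadic range of lengths now contributes only a bounded energy, so the cuts have to
be placed where the path changes direction. Choose the constants so that
\[
5C_1\theta\le\frac{c_0}{400},\qquad M=\lceil240/\theta\rceil,\qquad 2(4M+1)\,u\le\theta.
\]
By \eqref{eq:gain}, for any partition of $[1,n]$ into at least $2$ and at most $4M+1$
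intervals,
\begin{equation}\label{eq:price}
\prod_i\tZ_{|J_i|}\le e^{\kappa\omega(n)}.
\end{equation}
Let $\ell=\lfloor\sqrt n\rfloor$. For $n_0$ large we have $\omega(\ell)\ge\omega(n)/3$. Call
an $\ell$-window $I$ {\em bad} if $\rho(I)>\theta/4$, and let $E$ be the event that there
are $M$ disjoint bad windows.

We first bound the probability of $E$. There are at most $n^M$ choices for these windows.
For each choice we cut at their ends, which produces at most $2M+1$ pieces. By
\eqref{eq:cut} with $y=0$, \eqref{eq:gain} and \eqref{eq:price},
\begin{equation}\label{eq:many}
\mu_n(E)\le n^Me^{\kappa\omega(n)}\big((N+1)\,e^{-\theta\kappa\omega(\ell)/16}\big)^M
\le\big((N+1)\,n\big)^Me^{-4\kappa\omega(n)}.
\end{equation}

Suppose now that $\rho>\theta/2$ and that $E$ fails. Take a maximal family of disjoint bad
windows, and let $\Gamma$ be the set of their endpoints. Then $|\Gamma|\le2M$. Every bad
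window meets a member of the family, and hence contains a point of $\Gamma$. Call the
maximal intervals of $[1,n]\setminus\Gamma$ {\em runs}. There are at most $2M+1$ runs, and
they contain no bad window. By (W1), all the $\ell$-windows in a run have the same
direction $e$. Splitting an interval of this run into $\ell$-windows and a remainder, we
see that
\begin{equation}\label{eq:run}
\rho_e(I)\le\frac\theta4+\frac\ell{|I|}
\qquad\text{for every interval $I$ in the run with }|I|\ge\ell.
\end{equation}

Call a run {\em long} if it has at least $n^{5/6}$ sites. If all long runs had the same
direction, \eqref{eq:run} would give
\[ \rho\le\frac\theta4+\frac{(2M+1)\,n^{5/6}+2M}{n}\le\frac\theta2 \]
for $n_0$ large. So there are two long runs with different directions.

Let $n^{2/3}\le t\le n^{5/6}$. For $n_0$ large, \eqref{eq:run} shows that every $t$-window
avoiding $\Gamma$ has $\rho(I)<1/8$ and has the direction of its run. In particular there
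are two $t$-windows with different directions. By (W1), some $t$-window has
$\rho(I)\ge1/4$. By (W2), at least $t/8$ of the $t$-windows have $\rho(I)\ge1/8$, and all
of these meet $\Gamma$. For the partition of $[1,n]$ into the runs and the points of
$\Gamma$, \eqref{eq:compare} therefore gives
\[
H^\times\ge\frac{c_0}{64}\sum_{n^{2/3}\le t\le n^{5/6}}\frac1t\ge\frac{c_0}{400}\,\omega(n)
\ge5C_1\theta\,\omega(n),
\]
again for $n_0$ large. The set $\Gamma$ is nonempty, and it takes at most $(n+1)^{2M}$
values. By \eqref{eq:cut} and \eqref{eq:price},
\begin{equation}\label{eq:few}
\mu_n(\{\rho>\theta/2\}\setminus E)\le(n+1)^{2M}e^{-4\kappa\omega(n)}.
\end{equation}

Since $\omega(n)\ge\log(n+1)$ and $M$ does not depend on $\alpha$, the sum of
\eqref{eq:many} and \eqref{eq:few} is at most $e^{-3\kappa\omega(n)}$ for large $\alpha$,
uniformly in $n$. This is $(\mathrm P_n)$, and Proposition~\ref{prop:step} is proved. \qed

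\end{document}
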